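\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,hmargin=2.2cm,vmargin=2.4cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\LG}{LG}

\numberwithin{equation}{section}
\setlist[enumerate]{label={\textup{(\arabic*)}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
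\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Theta Characteristics and Brill--Noether General K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Harris proved that theta characteristics with $r+1$ sections occur in codimension at most $r(r+1)/2$.
Nagaraj showed that a Gaussian map controls whether this bound is attained transversally.
We prove that this map is injective for every theta characteristic on every smooth curve in $|H|$,
where $(X,H)$ is a Brill--Noether general polarized K3 surface of genus $g$.
We also prove that within $|H|$ these theta characteristics occur in codimension exactly $r(r+1)/2$,
and that for general $(X,H)$ they exist if and only if $(r+1)^2\le g$.
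This determines the possible numbers of sections of a theta characteristic on a Brill--Noether general curve.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Theta characteristics have a Brill--Noether theory of their own.
A \emph{theta characteristic} on a smooth complex projective curve $C$ of genus $g\ge2$
is a line bundle $\theta$ with $\theta^2\cong\omega_C$.
The pairs $(C,\theta)$, called spin curves, form a smooth stack $\cS_g$ of dimension $3g-3$.
For $r\ge1$ the analog of a Brill--Noether locus is
\[
\cS_g^r=\{(C,\theta)\in\cS_g \mid h^0(\theta)\ge r+1,\ \ h^0(\theta)\equiv r+1 \bmod 2\},
\]
and the analog of the Petri homomorphism is the following map.

\begin{definition}
The \emph{Gaussian map} of a theta characteristic $\theta$ is
\[
\psi_\theta\colon \textstyle\bigwedge^2H^0(\theta)\longrightarrow H^0(\omega_C^2),
\qquad s\wedge s'\longmapsto s\,ds'-s'\,ds .
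\]
\end{definition}

\begin{theorem}[\cite{Har82,Nag90}]\label{thm:classical}
In a family of spin curves with smooth base, every component of the preimage of $\cS_g^r$
has codimension at most $\binom{r+1}{2}$.
If $h^0(\theta)=r+1$, the tangent space to $\cS_g^r$ at $(C,\theta)$
is the annihilator of the image of $\psi_\theta$.
\end{theorem}

Thus $\cS_g^r$ is smooth of the expected codimension at such a point exactly when $\psi_\theta$ is injective,
and one would like to know for which curves this happens.
Teixidor i Bigas \cite{Tei87} found the dimension of $\cS_g^r$ for $r\le4$.
Farkas \cite{Far05} produced theta characteristics with injective Gaussian map for $r\le11$, $r\neq10$,
and Benzo \cite{Ben13,Ben15} constructed a component of the expected codimension
whenever $r\ge2$ and $g\ge\lfloor(r^2+10r+1)/4\rfloor$.
For large $r$ these results concern particular components.
Farkas also proved that on a general curve every line bundle of degree at most $g+2$
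has injective Gaussian map \cite[Theorem~1.3]{Far05}, but a general curve has no theta characteristic with two sections.
He asked whether $\cS_g^r$ is pure-dimensional for $g\ge\binom{r+2}{2}$ \cite[Section~6]{Far12}.

In classical Brill--Noether theory there are complete linear systems all of whose smooth members behave as expected.
A curve is called \emph{Brill--Noether general} if $h^0(L)h^1(L)\le g$ for each line bundle $L$ on it.
Lazarsfeld \cite{Laz86} established this property for the smooth members of $|H|$
on a K3 surface $X$ with $\Pic(X)=\ZZ\cdot H$.
The natural class of surfaces for his theorem was singled out by Mukai.
In this paper a \emph{polarized} K3 surface of genus $g$ is a smooth K3 surface $X$
with an ample class $H$ such that $H^2=2g-2$.

\begin{definition}[{\cite[Definition~3.8]{Muk02}}]\label{def:bn}
The pair $(X,H)$ is \emph{Brill--Noether general} if $h^0(D_1)h^0(D_2)\le g$
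whenever $H=D_1+D_2$ with $D_1$, $D_2$ effective and nonzero.
\end{definition}

Shatova \cite[Theorem~1.5]{Sha26} proved that on such a surface all smooth curves in $|H|$ are Brill--Noether general.
In particular, their theta characteristics satisfy $h^0(\theta)^2\le g$.
This leaves open how the theta characteristics allowed by this inequality behave, and whether they exist.
Our main result answers the infinitesimal question, with no genericity assumption on the curve.

\begin{theorem}\label{thm:gauss}
Let $(X,H)$ be a Brill--Noether general polarized K3 surface.
For every smooth curve $C\in|H|$ and every theta characteristic $\theta$ on $C$,
both the Gaussian map $\psi_\theta$ and the multiplication map $\Sym^2H^0(\theta)\to H^0(\omega_C)$ are injective.
In particular, if $h^0(\theta)=r+1$, then $\cS_g^r$ is smooth of codimension $\binom{r+1}{2}$ at $(C,\theta)$.
\end{theorem}

The pairs $(C,\theta)$ with $C\in|H|$ smooth form a finite \'etale cover $\cS(H)$ of an open subset of $|H|\cong\PP^g$.
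Let $\cS^r(H)\subset\cS(H)$ be the scheme-theoretic preimage of $\cS^r_g$.
For these loci the question of pure dimensionality has a positive answer.

\begin{theorem}\label{thm:dim}
Let $(X,H)$ be a Brill--Noether general polarized K3 surface of genus $g$, and let $r\ge1$.
Every irreducible component of $\cS^r(H)$ has dimension $g-\binom{r+1}{2}$,
and $h^0(\theta)=r+1$ at its general point.
If $g\ne4$, every component is generically reduced.
\end{theorem}

\begin{remark}
Neither assumption on $(X,H)$ can simply be dropped.
If $H=2D$ with $D$ very ample and $D^2=2r-2$, then $g=4r-3$,
and every smooth $C\in|H|$ carries the theta characteristic $\cO_C(D)$ with $r+1$ sections.
For $r\ge22$ its Gaussian map has a kernel for dimension reasons.
As for ampleness, let $X$ be the minimal resolution of the intersection of a quadric of rank $3$ and a general cubic in $\PP^4$.
Its smooth hyperplane sections are Brill--Noether general,
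so the nef and big hyperplane class satisfies Definition~\ref{def:bn} by \cite[Proposition~2.4]{Sha26}.
However, all these curves lie on quadric cones, hence $\dim\cS^1(H)=4$.
\end{remark}

If $\Pic(X)=\ZZ\cdot H$, the vector bundles introduced in \cite{Laz86} are simple,
and both theorems follow quickly from Pareschi's description of their endomorphisms \cite{Par95}.
The substance of the theorems is therefore the case of higher Picard rank, where these bundles need not be simple.

We attach to $(C,\theta)$ a torsion free sheaf $E$ on $X$ with Mukai vector $(n,H,n)$, where $n=h^0(\theta)$.
As in \cite{Laz86,Sha26}, an endomorphism that drops rank gives a decomposition of $H$.
We observe that a nilpotent endomorphism gives more, namely a nonzero element in the kernel of a multiplication map
\[
H^0(D_1)\otimes H^0(D_2)\longrightarrow H^0(D_1+D_2),\qquad D_1+D_2\le H,
\]
and we show that no such element exists (Proposition~\ref{prop:mult}).
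It follows that $E$ is a direct sum of at most three simple sheaves,
whose first Chern classes are linearly independent (Proposition~\ref{prop:split}).
An element of $\ker\psi_\theta$ would give a linear relation among these classes, which proves Theorem~\ref{thm:gauss}.
For Theorem~\ref{thm:dim} we show that, as $(C,\theta)$ varies,
the summands of $E$ move in a family that is isotropic for Mukai's symplectic form \cite{Muk84}.

We also settle the question of existence on a general surface.

\begin{theorem}\label{thm:exist}
Let $(X,H)$ be a general primitively polarized K3 surface of genus $g$, and let $r\ge1$.
Then $\cS^r(H)$ is nonempty if and only if $(r+1)^2\le g$.
\end{theorem}

\begin{corollary}\label{cor:curves}
Let $r\ge1$. A Brill--Noether general curve of genus $g$ with a theta characteristic $\theta$
such that $h^0(\theta)=r+1$ exists if and only if $(r+1)^2\le g$.
In that case it can be chosen so that $\psi_\theta$ is injective
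and the kernel of the Petri homomorphism of $\theta$ is exactly $\bigwedge^2H^0(\theta)$.
\end{corollary}

For $g=n^2$ the proof uses a map from $X$ to the Lagrangian Grassmannian $\LG(n,2n)$,
as in Mukai's model of genus $9$ \cite{Muk02}.
For larger $g$ we attach a rational curve and smooth the union,
by a dimension count modeled on \cite[Proposition~2.4]{Far05}.
The closest earlier work in this direction is that of Flapan, Macr\`i, O'Grady and Sacc\`a \cite{FMOS22}.
There, for $\Pic(X)=\ZZ\cdot H$, theta characteristics on possibly singular curves in $|H|$
appear as the fixed points of a duality involution on a moduli space of sheaves stratified by Grassmann bundles.
In Theorem~\ref{thm:exist} the curves are required to be smooth.
We do not prove nonemptiness on every Brill--Noether general surface, and we do not address irreducibility of $\cS^r(H)$.

Section~\ref{sec:prelim} collects the standard facts that we need.
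Section~\ref{sec:div} deals with divisors $D\le H$: we bound their intersection numbers in Subsection~\ref{subsec:int}
and study products of their sections in Subsection~\ref{subsec:mult}.
The sheaf $E$ and its endomorphisms are described in Section~\ref{sec:sheaf}.
Theorems~\ref{thm:gauss} and~\ref{thm:dim} are deduced in Section~\ref{sec:proof},
and Theorem~\ref{thm:exist} in Section~\ref{sec:exist}.

\section{Preliminaries}\label{sec:prelim}

Let $X$ be a complex projective K3 surface.
For divisor classes we write $D\le D'$ if $D'-D$ is effective or zero, and we set
\[
x(D)=\tfrac12D^2,\qquad g(D)=x(D)+1 .
\]
A nonzero effective class satisfies $h^0(D)\ge\chi(D)=g(D)+1$.
We call such a class \emph{free} if $|D|$ has no fixed components.
A free class is nef. By \cite[Proposition~2.6]{SD74}, either it satisfies $h^0(D)=x(D)+2$,
or it is $m$ times the class of an elliptic curve for some $m\ge2$.

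The Mukai vector of a sheaf $G$ is $v(G)=(\rk G,\,c_1(G),\,\chi(G)-\rk G)$.
For the pairing
\[
\bigl((r,D,s),(r',D',s')\bigr)=D\cdot D'-rs'-r's
\]
the Riemann--Roch theorem gives $(v(G),v(G'))=-\chi(G,G')$.
By Serre duality a simple sheaf satisfies
\begin{equation}\label{eq:simple}
v(G)^2=\dim\Ext^1(G,G)-2\ge-2 .
\end{equation}

\begin{lemma}\label{lem:reduced}
Suppose that a sheaf $G$ has no nonzero endomorphism $\phi$ with $\phi^2=0$.
Then $G=G_1\oplus\dots\oplus G_m$, where the $G_i$ are simple and $\Hom(G_i,G_j)=0$ for $i\ne j$.
Every direct summand of $G$ is the sum of some of the $G_i$, and $(v(G_i),v(G_j))\ge0$ for $i\neq j$.
\end{lemma}

\begin{proof}
The finite-dimensional algebra $\End(G)$ has no nonzero nilpotent elements, so it is isomorphic to $\CC^m$.
Let the $G_i$ be the images of its primitive idempotents.
For $i\ne j$ Serre duality gives $\Ext^2(G_i,G_j)=0$, hence $(v(G_i),v(G_j))=\dim\Ext^1(G_i,G_j)$.
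\end{proof}

A subsheaf is \emph{saturated} if the quotient by it is torsion free.
A saturated subsheaf of a vector bundle on $X$ is locally free, and it is a subbundle away from a finite set.

\begin{lemma}\label{lem:sub}
Let $U$ be a vector space of dimension $k$, and let $N\subset U\otimes\cO_X$ be a saturated subsheaf
of rank $a\ge1$ with $H^0(N)=0$. Then $D=-c_1(N)$ is free.
If moreover $N$ is not contained in $U'\otimes\cO_X$ for any proper subspace $U'\subset U$, then
\[
h^0(D)\ge\max(a,k-a)+1 .
\]
\end{lemma}

\begin{proof}
The Pl\"ucker coordinates of $N$ are sections of $\cO_X(D)$ with finitely many common zeros.
If $D=0$, they are constant, so $N$ is a constant subbundle, contrary to $H^0(N)=0$. Thus $D$ is free.

Under the additional assumption $U^\vee$ injects into $H^0(N^\vee)$ and generates $N^\vee$ away from a finite set.
Hence $a-1$ general elements $s_1,\dots,s_{a-1}\in U^\vee$ are pointwise independent away from a finite set.
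If $s\wedge s_1\wedge\dots\wedge s_{a-1}=0$, then $s$ is a combination of the $s_i$
whose coefficients are regular away from a finite set, and therefore constant.
So $h^0(D)\ge k-a+1$.
The same argument for the bundle $(U\otimes\cO_X/N)^{\vee\vee}$ of rank $k-a$ gives $h^0(D)\ge a+1$.
\end{proof}

We need the construction behind Theorem~\ref{thm:classical} also for nodal curves, so we recall it.

\begin{lemma}[\cite{Mum71,Har82}]\label{lem:skew}
Let $\pi\colon\cC\to B$ be a family of nodal curves.
Let $\Theta$ be a flat family of torsion free sheaves of rank one with $\chi(\Theta_b)=0$,
equipped with a symmetric pairing $\Theta\otimes\Theta\to\omega_{\cC/B}$ that is an isomorphism away from the nodes.
If $h^0(\Theta_o)=n$, then in an analytic neighborhood of $o\in B$ there is a skew-symmetric $n\times n$ matrix of functions,
vanishing at $o$, whose corank at each point $b$ is $h^0(\Theta_b)$.
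\end{lemma}

\begin{proof}
Let $\Sigma$ be a sum of $d$ disjoint local sections avoiding the nodes,
with many of them on each component of $\cC_o$ and with $d\equiv n\bmod 2$.
The bundle $\pi_*(\Theta(\Sigma)/\Theta(-\Sigma))$ has rank $2d$,
and the sum of the residues of $s^2$ is a nondegenerate quadratic form on it.
The subbundles $\pi_*\Theta(\Sigma)$ and $\pi_*(\Theta/\Theta(-\Sigma))$ have rank $d$ and are isotropic,
the first one by the residue theorem. Their fibers at $b$ intersect in $H^0(\Theta_b)$.
As $d\equiv n$, they locally have a common isotropic complement,
so one is the graph of a skew-symmetric form on the other.
It remains to split off the part of this form that is nondegenerate at $o$.
\end{proof}

For smooth curves, the entries of this matrix define the scheme structure on the preimage of $\cS^{n-1}_g$ near $o$.
Its tangent space at $o$ consists of the first order deformations to which all sections of $\Theta_o$ extend.

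\section{Divisors on Brill--Noether general polarized K3 surfaces}\label{sec:div}

In this section $(X,H)$ is a Brill--Noether general polarized K3 surface of genus $g$.
The goal is Proposition~\ref{prop:mult}, which will exclude nilpotent endomorphisms in the next section.

\subsection{Intersection numbers}\label{subsec:int}

Definition~\ref{def:bn} concerns pairs of classes whose sum is $H$.
To treat pairs with a smaller sum we distribute the remainder between them.
This is the technique of \cite[Lemma~3.7]{Sha26}, except that we also keep track of the product $D_1\cdot D_2$.

\begin{lemma}\label{lem:pairs}
Let $D_1$, $D_2$ be nonzero effective classes with $D_i^2\ge0$ and $D_1+D_2\le H$. Then
\begin{equation}\label{eq:pairs}
D_1\cdot D_2\ge g(D_1)g(D_2)+1,
\end{equation}
and the inequality is strict if $D_1+D_2=H$.
\end{lemma}

\begin{proof}
Write $g_i=g(D_i)\ge1$ and $f=g_1g_2+2-D_1\cdot D_2$.
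If $D_1+D_2=H$, then $g=g_1+g_2-1+D_1\cdot D_2$, and therefore
\[
f=\chi(D_1)\chi(D_2)-g\le0 .
\]

Otherwise, choose an effective divisor $\Delta\in|H-D_1-D_2|$.
Let $Z$ be an irreducible component of $\Delta$, so that $Z^2\ge-2$.
As long as a component $\Gamma$ of $\Delta-Z$ satisfies $Z\cdot\Gamma\ge1$, we add it to $Z$; this does not decrease $Z^2$.
We end up with $0\neq Z\le\Delta$ such that $Z^2\ge-2$ and $Z\cdot(\Delta-Z)\le0$. Since $H$ is ample,
\[
0<H\cdot Z\le D_1\cdot Z+D_2\cdot Z+Z^2 .
\]
Number the classes so that $D_1\cdot Z\ge D_2\cdot Z$, and so that $g_1\le g_2$ in case of equality.
Then the integer $u=D_1\cdot Z+\frac12Z^2$ is positive, and $D_2\cdot Z\le D_1\cdot Z\le u+1$.

Replace $D_1$ by $D_1+Z$. This adds $u$ to $g_1$ and adds $ug_2-D_2\cdot Z$ to $f$.
The latter number is at least $-1$. It is negative only if $g_2=1$ and $D_2\cdot Z=D_1\cdot Z=u+1$,
and then $g_1=g_2=1$ by our numbering.
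We repeat this step until $D_1+D_2=H$; the process stops because $H\cdot\Delta$ decreases.
After the first step $\max(g_1,g_2)\ge2$, so $f$ never decreases again.
Its final value is at most $0$, hence its initial value is at most $1$.
\end{proof}

It is convenient to rewrite \eqref{eq:pairs} as
\begin{equation}\label{eq:difference}
-\tfrac12(D_1-D_2)^2\ge x(D_1)x(D_2)+2 .
\end{equation}
Taking $D_1=D_2$ and using the description of free classes in Section~\ref{sec:prelim}, we obtain the following.

\begin{corollary}\label{cor:double}
There is no free class $D$ with $2D\le H$. Every free class $D\le H$ has $h^0(D)=x(D)+2$.
\end{corollary}

For ample $H$, the next lemma sharpens the bound on the number of summands in \cite[Proposition~3.8]{Sha26}.

\begin{lemma}\label{lem:independent}
If $H=D_1+\dots+D_k$ with all $D_i$ free, then $k\le3$ and the $D_i$ are linearly independent.
\end{lemma}

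\begin{proof}
Put $m_{ij}=D_i\cdot D_j$. For $i\ne j$ we have $m_{ij}\ge2$ by \eqref{eq:pairs}, and $g(D_i+D_j)\ge m_{ij}+1$.
If $k\ge4$, we may assume $k=4$ by merging summands. Then \eqref{eq:pairs} gives
\[
m_{13}+m_{14}+m_{23}+m_{24}>(m_{12}+1)(m_{34}+1)>2(m_{12}+m_{34}).
\]
The sum of these inequalities over the three ways of splitting the indices into pairs reads
$2\sum_{i<j}m_{ij}>2\sum_{i<j}m_{ij}$, which is absurd.

It remains to see that the Gram matrix of the $D_i$ is nondegenerate.
For $k=2$ this follows from $m_{12}^2\ge4g(D_1)g(D_2)>D_1^2D_2^2$.
For $k=3$ put $x_i=x(D_i)$ and $y_i=m_{jl}$, where $\{i,j,l\}=\{1,2,3\}$, and assume $y_1\le y_2\le y_3$.
The Gram determinant is
\[
8x_1x_2x_3+2\Bigl(y_1y_2y_3-\sum x_iy_i^2\Bigr).
\]
Applying \eqref{eq:pairs} to $D_i$ and $D_j+D_l$ gives $y_j+y_l>(x_i+1)(y_i+1)$.
If $y_3\le3$, this forces all $x_i$ to vanish, and the determinant is positive.
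If $y_3\ge4$, we use $x_iy_i<y_j+y_l-y_i$ to get
\[
\sum x_iy_i^2<\sum y_i(y_j+y_l-y_i)=4y_1y_2-(y_1+y_2-y_3)^2\le y_1y_2y_3,
\]
and the determinant is positive again.
\end{proof}

\subsection{Multiplication of sections}\label{subsec:mult}

An inclusion of subsheaves of a trivial bundle gives a Pl\"ucker relation.
We need to know that this relation is nontrivial and short.

\begin{lemma}\label{lem:nested}
Let $0\ne N'\subset N''\subset U\otimes\cO_X$ be saturated subsheaves of ranks $a\le b$, with $H^0(N'')=0$.
Put $D'=-c_1(N')$ and $D''=-c_1(N'')$. Then the kernel of
\[
H^0(D')\otimes H^0(D'')\longrightarrow H^0(D'+D'')
\]
contains a nonzero tensor of rank at most $b-a+2$.
\end{lemma}

\begin{proof}
Let $k=\dim U$, and let $p,q\in X$ be general points.
We have $N'_p\not\subset N''_q$, since otherwise the elements of $N'_p$ would be global sections of $N''$.
Choose a vector $u\in N'_p$ and a hyperplane $\Pi\supset N''_q$ with $u\notin\Pi$.
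A general subspace $W'\subset\Pi$ of dimension $k-b-1$ satisfies $W'\oplus N''_q=\Pi$ and $W'\cap N'_p=0$.
So there is a subspace $W\supset W'$ of codimension $a-1$ in $U$ with $W\cap N'_p=\CC u$.

Consider the Pl\"ucker vectors of $N'$ and $N''$, which lie in
$\bigwedge^aU\otimes H^0(D')$ and $\bigwedge^bU\otimes H^0(D'')$.
Contracting the first with the wedge product of $a-1$ equations of $W$,
we obtain $\alpha\in W\otimes H^0(D')$ with values in $N'$.
Multiplying the second by the wedge product of a basis of $W'$,
we obtain $\beta\in(U/W')^\vee\otimes H^0(D'')$ that annihilates $N''$.
The contraction $\langle\alpha,\beta\rangle\in H^0(D')\otimes H^0(D'')$ has rank at most $\dim W/W'=b-a+2$.
As a section on $X\times X$, it vanishes on the diagonal because $N'\subset N''$.
It is nonzero at $(p,q)$, because $\alpha(p)$ spans $\CC u$ and $\beta(q)$ is an equation of $\Pi$.
\end{proof}

\begin{proposition}\label{prop:mult}
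If $D_1+D_2\le H$, then the multiplication map $H^0(D_1)\otimes H^0(D_2)\to H^0(D_1+D_2)$ is injective.
\end{proposition}

\begin{proof}
Suppose not. Among all such pairs $(D_1,D_2)$ and all nonzero tensors in the kernel,
choose a tensor $\sum_{i=1}^k\alpha_i\otimes\beta_i$ of the smallest rank $k$.
Then $k\ge2$, the $\alpha_i$ are linearly independent, and so are the $\beta_i$.
After subtracting common components, we may assume that the $\alpha_i$ have finitely many common zeros,
and likewise the $\beta_i$. In particular, $D_1$ and $D_2$ are free.
If $k=2$, the equality $\alpha_1\beta_1=-\alpha_2\beta_2$ gives $D_1=D_2$, contrary to Corollary~\ref{cor:double}.
Put $r=k-2\ge1$, $x_i=x(D_i)$ and $T=D_1-D_2$. By the same corollary,
\begin{equation}\label{eq:r}
r\le x_1,\qquad r\le x_2 .
\end{equation}

The relation defines a complex
\[
\cO_X(-D_1)\xrightarrow{\ \alpha\ }\cO_X^{\oplus k}\xrightarrow{\ \beta\ }\cO_X(D_2).
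\]
Let $I$ be the image of $\alpha$ and $N$ the kernel of $\beta$. Both are saturated, and $H^0(N)=0$.
Consider the vector bundle $G=(N/I)^{\vee\vee}$.
The cokernels of $\beta$ and of $N/I\to G$ have finite length, and these lengths are added to the last coordinate of
$k\,v(\cO_X)-v(\cO_X(-D_1))-v(\cO_X(D_2))$ when we compute $v(G)$. Therefore
\begin{equation}\label{eq:t}
v(G)=(r,T,-t),\qquad t\le x_1+x_2-r .
\end{equation}
For a saturated subsheaf $G'\subset G$, let $N(G')\subset N$ be its preimage.
It contains $I$, it is saturated in $\cO_X^{\oplus k}$, and
\[
D(G'):=-c_1(N(G'))=D_1-c_1(G')
\]
is free by Lemma~\ref{lem:sub}.

\smallskip
\noindent\textbf{Step 1: $G$ has no nonzero endomorphism $\phi$ with $\phi^2=0$.}
Otherwise, let $G'$ be the saturation of the image of $\phi$ and let $G''=\ker\phi$.
Then $G'\subset G''$ and $c_1(G')+c_1(G'')\ge T$, so $D(G')+D(G'')\le D_1+D_2$.
Since $\rk G''-\rk G'<r$, Lemma~\ref{lem:nested} for $N(G')\subset N(G'')$ contradicts the minimality of $k$.

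\smallskip
\noindent\textbf{Step 2: $H^0(G)=H^2(G)=0$.}
A nonzero section of $G$ gives a saturated subsheaf $G'$ of rank one with $D(G')\le D_1$.
A nonzero map $G\to\cO_X$ has a kernel $G''$ of corank one with $D(G'')\le D_2$.
Lemma~\ref{lem:nested}, applied to $N(G')\subset N$ in the first case and to $I\subset N(G'')$ in the second,
gives a tensor of rank at most $k-1$. This again contradicts the minimality of $k$.

It follows that each direct summand of $G$ has nonpositive Euler characteristic.
In other words, its Mukai vector $(r',T',-t')$ satisfies $t'\ge r'$.

\smallskip
\noindent\textbf{Step 3: the summands of $G$.}
Write $G=G_1\oplus\dots\oplus G_m$ as in Lemma~\ref{lem:reduced},
and join $i\neq j$ by an edge if $(v(G_i),v(G_j))>0$.
By \eqref{eq:simple} we have $T^2+2rt=v(G)^2\ge-2m$, and even $v(G)^2\ge-2$ if the graph is connected.
In the connected case \eqref{eq:r} and \eqref{eq:t} give
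\[
-\tfrac12T^2\le rt+1\le r(x_1+x_2-r)+1\le x_1x_2+1,
\]
which contradicts \eqref{eq:difference}.So $G=G'\oplus G''$, where the summands are nonzero and their Mukai vectors
$(r',T',-t')$ and $(r'',T'',-t'')$ are orthogonal. By Step~2,
\[
p:=-T'\cdot T''=r't''+r''t'\ge t\ge r\ge m .
\]
The free classes $D'=D(G')$ and $D''=D(G'')$ satisfy
\[
D'+D''=D_1+D_2,\qquad (D'-D'')^2=T^2+4p .
\]
Put $x'=x(D')$ and $x''=x(D'')$. By \eqref{eq:difference},
\begin{equation}\label{eq:upper}
x'x''<-\tfrac12T^2-2p\le rt+m-2p<rt .
\end{equation}
On the other hand, the parallelogram law and \eqref{eq:t} give $x'+x''=x_1+x_2+p\ge2t+r$.
The sheaf $N(G')$ has rank $r'+1$ and corank $r''+1$.
It contains $I$, so it lies in no proper constant subbundle.
Hence $x'\ge\max(r',r'')\ge r/2$ by Lemma~\ref{lem:sub} and Corollary~\ref{cor:double},
and in the same way $x''\ge r/2$. Thus
\[
x'x''\ge\tfrac r2\bigl(x'+x''-\tfrac r2\bigr)\ge\tfrac r2\bigl(2t+\tfrac r2\bigr)>rt,
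\]
which contradicts \eqref{eq:upper}.
\end{proof}

\section{Lazarsfeld sheaves of theta characteristics}\label{sec:sheaf}

A theta characteristic may have base points, so we use a torsion free variant of the bundle of \cite{Laz86}.
The following notation is fixed for this section and the next one.

\begin{setup}\label{setup}
Let $(X,H)$ be a Brill--Noether general polarized K3 surface of genus $g$.
Let $i\colon C\hookrightarrow X$ be a smooth curve in $|H|$, and let $\theta$ be a theta characteristic on $C$.
Put $A=i_*\theta$, $V=H^0(\theta)$ and $n=\dim V$, and assume $n\ge1$.
By duality $\mathcal{E}xt^1(A,\cO_X)\cong A$ and $\Ext^1(A,\cO_X)\cong H^1(A)^\vee\cong V$.
The \emph{Lazarsfeld sheaf} of $\theta$ is the universal extension
\begin{equation}\label{eq:E}
0\longrightarrow V^\vee\otimes\cO_X\xrightarrow{\ j\ }E\xrightarrow{\ w\ }A\longrightarrow0 .
\end{equation}
We denote by $F$ the kernel of the evaluation map $V\otimes\cO_X\to A$.
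\end{setup}

\begin{lemma}\label{lem:E}
In Setup~\ref{setup} the following holds.
\begin{enumerate}
\item\label{it:v} $E$ is torsion free, $v(E)=(n,H,n)$, and $H^1(E)=H^2(E)=0$.
\item\label{it:dual} $E^\vee\cong F$, and $H^0(F)=0$.
\item\label{it:ker} The evaluation map $H^0(E)\otimes\cO_X\to E$ has cokernel of finite length and kernel isomorphic to $F$.
\item\label{it:adj} Trivialize $E$ and $\theta$ near a general point of $C$, and let $u$ be the $V^\vee$-valued function on $C$
given by evaluation of sections. Along $C$ we have $ju=0$,
and the adjugate matrix of $j$ is $\adj(j)=\lambda\,u\otimes w$ for a function $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Universality of \eqref{eq:E} and $H^1(\cO_X)=0$ give $\Hom(E,\cO_X)=\Ext^1(E,\cO_X)=0$,
which is Serre dual to the vanishing in~\ref{it:v}. The Mukai vector is read off from \eqref{eq:E}.
A nonzero torsion subsheaf of $E$ would map isomorphically onto a subsheaf $A'\subset A$ of finite colength
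over which \eqref{eq:E} splits. This is impossible, because $\Ext^1(A,\cO_X)\to\Ext^1(A',\cO_X)$ is injective.

The dual of \eqref{eq:E} is $0\to E^\vee\to V\otimes\cO_X\to A$, where the last map is the evaluation. This gives~\ref{it:dual}.
Comparing \eqref{eq:E} with its sequence of global sections by the snake lemma,
we see that the evaluation maps of $E$ and $A$ have the same kernel and cokernel. This gives~\ref{it:ker}.
At a general point of $C$ the matrix $j$ has corank one. Its cokernel is given by $w$,
and the cokernel of its transpose is given by $u$. This gives~\ref{it:adj}.
\end{proof}

The first order deformations of the sheaf $A$ are the line bundles extending $\theta$
to first order deformations of $C$ in $X$.
The obstruction to extending sections along $\xi\in\Ext^1(A,A)$ is the Yoneda product with $\xi$. It defines a map
\[
\mu\colon\Ext^1(A,A)\longrightarrow\Hom(H^0(A),H^1(A))=(V\otimes V)^\vee .
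\]
The next lemma is a form of the computation in \cite{Laz86,Par95}.

\begin{lemma}\label{lem:mu}
The map $\End(E)\to\Hom(V^\vee\otimes\cO_X,A)=V\otimes V$ given by $e\mapsto wej$
induces an isomorphism of $\End(E)/\CC\cdot\mathrm{id}$ onto the annihilator of the image of $\mu$.
\end{lemma}

\begin{proof}
Applying $\Hom(-,A)$ to \eqref{eq:E} gives an exact sequence
\[
0\longrightarrow\CC\longrightarrow\Hom(E,A)\longrightarrow
\Ext^1(A,\cO_X)\otimes\Hom(\cO_X,A)\longrightarrow\Ext^1(A,A).
\]
The last map is the composition, so by Serre duality it is the transpose of $\mu$, up to sign.
Since $\Hom(E,\cO_X)=\Ext^1(E,\cO_X)=0$, composition with $w$ identifies $\End(E)$ with $\Hom(E,A)$.
\end{proof}

We now bring in the results of Section~\ref{sec:div}.

\begin{proposition}\label{prop:split}
In Setup~\ref{setup} we have $E=E_1\oplus\dots\oplus E_k$ with $k\le3$,
where the $E_i$ are simple and $\Hom(E_i,E_l)=0$ for $i\ne l$. Moreover,
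\[
v(E_i)=(n_i,D_i,n_i),
\]
and the classes $D_i$ are free and linearly independent.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:E}, $F$ is a saturated subsheaf of $H^0(E)\otimes\cO_X$ with $H^0(F)=0$ and $c_1(F)=-H$.
Suppose that $0\ne\phi\in\End(F)$ and $\phi^2=0$.
Let $N'$ be the saturation of the image of $\phi$ and let $N''=\ker\phi$.
Then $N'\subset N''$ and $-c_1(N')-c_1(N'')\le H$, so Lemma~\ref{lem:nested} contradicts Proposition~\ref{prop:mult}.
Hence Lemma~\ref{lem:reduced} applies to $F$.
It also applies to $E$, because $E$ is torsion free and $E^\vee\cong F$.
Write $F=\bigoplus_{a\in J}F_a$ and $E=\bigoplus E_i$ accordingly.
The classes $-c_1(F_a)$ and $D_i=c_1(E_i)$ are free by Lemma~\ref{lem:sub}.
Lemma~\ref{lem:independent} shows that $k\le3$ and that the $D_i$ are independent.

Fix $i$. By Lemma~\ref{lem:E}, both $E_i^\vee$ and the kernel of $H^0(E_i)\otimes\cO_X\to E_i$
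are direct summands of $F$ with first Chern class $-D_i$.
Let $J',J''\subset J$ be the corresponding sets of indices.
The sums of $-c_1(F_a)$ over the disjoint sets $J'\setminus J''$ and $J''\setminus J'$ are then equal to the same class $D$,
and $2D\le H$. By Corollary~\ref{cor:double} both sets are empty.
So the two summands have the same rank $n_i$, and $\chi(E_i)=h^0(E_i)=2n_i$.
\end{proof}

In this notation we put
\begin{equation}\label{eq:rho}
\rho_i=g(D_i)-n_i^2=\tfrac12\dim\Ext^1(E_i,E_i)\ge0 .
\end{equation}

\begin{lemma}\label{lem:count}
We have $\rho_1+\dots+\rho_k\le g-n^2$. If equality holds, then $k=1$ or $g=4$.
\end{lemma}

\begin{proof}
For $i\neq l$ put $e_{il}=(v(E_i),v(E_l))=D_i\cdot D_l-2n_in_l\ge0$. Expanding $H^2$ and $n^2$, we find
\[
g-n^2-\sum\rho_i=\sum_{i<l}e_{il}-(k-1).
\]
If $k=2$, the strict inequality in Lemma~\ref{lem:pairs} and \eqref{eq:rho} give
\[
e_{12}\ge g(D_1)g(D_2)+2-2n_1n_2\ge(n_1n_2-1)^2+1 .
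\]
If $e_{12}=1$, then $n_i=g(D_i)=1$ and $D_1\cdot D_2=3$, so $g=4$.

If $k=3$, put $n'=n_2+n_3\ge2$. Then $g(D_2+D_3)\ge n'^2-1+e_{23}$, and Lemma~\ref{lem:pairs} gives
\[
e_{12}+e_{13}\ge n_1^2(n'^2-1+e_{23})+2-2n_1n'\ge e_{23}+1+\bigl((n_1n'-1)^2-n_1^2\bigr)\ge e_{23}+1 .
\]
Adding the three inequalities of this form, we get $e_{12}+e_{13}+e_{23}\ge3>k-1$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:gauss} and~\ref{thm:dim}}\label{sec:proof}

We keep Setup~\ref{setup} and the notation of Proposition~\ref{prop:split}.
The first proof uses the independence of the classes $D_i$, and the second uses Lemma~\ref{lem:count}.

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Let $\tau=\sum s'_a\otimes s_a\in V\otimes V$ be either a skew-symmetric tensor in the kernel of $\psi_\theta$,
or a symmetric tensor in the kernel of the multiplication map.
In both cases, in any local trivialization of $\theta$,
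\begin{equation}\label{eq:tau}
\sum s_as'_a=0,\qquad \sum s_a\,ds'_a=\sum s'_a\,ds_a=0 .
\end{equation}
We have to show that $\tau=0$.

A first order deformation of the pair consisting of $C$ and the line bundle $\theta$
is given by a cocycle of first order differential operators on $\theta$.
The obstruction to extending a section is obtained by applying this cocycle to it, see \cite{AC81}.
By \eqref{eq:tau} we have $\sum s'_a\,\partial(s_a)=0$ for every such operator $\partial$.
Hence $\tau$ annihilates the image of $\mu$, and $\tau=wej$ for some $e\in\End(E)$ by Lemma~\ref{lem:mu}.
By Proposition~\ref{prop:split}, $e$ acts on each $E_i$ by a scalar $\gamma_i$.

Cover $X$ by open sets $X_\nu$ on which all the bundles $E_i^{\vee\vee}$ are trivialized.
On $X_\nu$ the map $j\colon V^\vee\otimes\cO_X\to E^{\vee\vee}$ is a square matrix $j_\nu$,
and $f_\nu=\det j_\nu$ is an equation of $C$.
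The endomorphism $e$ is a constant diagonal matrix, and it commutes with the block diagonal transition matrices
$h_{\nu\nu'}=\bigoplus_i h^{(i)}_{\nu\nu'}$. The $1$-forms
\[
\eta_\nu=\tr\bigl(e\cdot dj_\nu\cdot j_\nu^{-1}\bigr)
\]
have at most simple poles along $C$. From $j_\nu=h_{\nu\nu'}j_{\nu'}$ we get
\begin{equation}\label{eq:cocycle}
\eta_\nu-\eta_{\nu'}=\sum_i\gamma_i\,d\log\det h^{(i)}_{\nu\nu'} .
\end{equation}
The right side is regular, so the polar parts of the $\eta_\nu$ glue to a section $\eta$ of the middle term of
\[
0\longrightarrow\cO_C\xrightarrow{\ d\log f_\nu\ }\Omega_X(C)|_C\longrightarrow\omega_C(C)\longrightarrow0 .
\]

We claim that $\eta$ maps to zero in $\omega_C(C)$. It is enough to check this near a general point of $C$,
where Lemma~\ref{lem:E}\ref{it:adj} applies. Differentiating $ju=0$ along $C$ gives $dj\cdot u=-j\,du$.
So the pullback of $f_\nu\eta_\nu$ to $C$ equals
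\[
\tr\bigl(e\cdot dj\cdot\adj(j)\bigr)=\lambda\,w(e\cdot dj\cdot u)=-\lambda\,(wej)(du)=-\lambda\sum s_a\,ds'_a=0 .
\]
This proves the claim. Hence $\eta$ comes from a constant $\gamma\in H^0(\cO_C)$,
and the forms $\eta_\nu-\gamma\,d\log f_\nu$ are regular.
By \eqref{eq:cocycle} their differences are $\sum_i(\gamma_i-\gamma)\,d\log\det h^{(i)}_{\nu\nu'}$. Therefore
\[
\sum_i(\gamma_i-\gamma)\,c_1(D_i)=0\qquad\text{in }H^1(X,\Omega_X).
\]
The map $\Pic(X)\otimes\CC\to H^1(X,\Omega_X)$ is injective and the $D_i$ are linearly independent,
so $\gamma_i=\gamma$ for all $i$. Thus $\tau=\gamma\,wj=0$.
The last assertion of the theorem follows from Theorem~\ref{thm:classical}.
\end{proof}

\begin{lemma}\label{lem:tangent}
If $E$ is simple, the tangent space to $\cS^{n-1}(H)$ at $(C,\theta)$ has dimension at most $g-\binom n2$.
\end{lemma}

\begin{proof}
Since $\cS(H)$ is \'etale over $|H|$, its tangent space $\mathbb{T}$ at $(C,\theta)$ has dimension $g$
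and is a complement to $H^1(\cO_C)$ in $\Ext^1(A,A)$.
The tangent space in question is the kernel of $\mu|_{\mathbb{T}}$.
For $\xi\in H^1(\cO_C)$ the form $\mu(\xi)$ is $(s,s')\mapsto\langle\xi,ss'\rangle$, which is symmetric.
As $\mu$ is surjective by Lemma~\ref{lem:mu}, the rank of $\mu|_{\mathbb{T}}$ is at least $n^2-\binom{n+1}{2}=\binom n2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Let $W$ be an irreducible component of $\cS^r(H)$, with its reduced structure,
and let $n\ge r+1$ be the general value of $h^0(\theta)$ on it.
There is a nonempty smooth affine variety $B$, \'etale over $W$, with the following properties.
It carries a family of curves $i\colon\cC\hookrightarrow B\times X$ and a line bundle $\Theta$ with $\Theta^2\cong\omega_{\cC/B}$.
The direct images of $\Theta$ on $B$ are free of rank $n$, so the Lazarsfeld sheaves form a flat family
\begin{equation}\label{eq:family}
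0\longrightarrow\cO_{B\times X}^{\oplus n}\longrightarrow\cE\longrightarrow i_*\Theta\longrightarrow0 .
\end{equation}
After shrinking $B$, the endomorphism algebras of the fibers of $\cE$ form a vector bundle of algebras.
Its fibers are isomorphic to $\CC^k$ by Proposition~\ref{prop:split}, so it splits after a further \'etale base change.
Thus we may assume that $\cE=\bigoplus\cE_i$ with simple fibers.

Fix $b\in B$, corresponding to $(C,\theta)$. The Kodaira--Spencer map of $\cE$ has the form
\[
\kappa\colon T_bB\longrightarrow\bigoplus_i\Ext^1(E_i,E_i)\subset\Ext^1(E,E).
\]
We bound its image and its kernel.

\smallskip
\noindent\textbf{The image of $\kappa$.}
Consider the K\"unneth component of $\mathrm{ch}_2(\cE)\in H^2(B\times X,\Omega^2)$ in $H^0(\Omega^2_B)\otimes H^2(\cO_X)$.
Up to a nonzero constant, it is the $2$-form
\[
(\xi,\xi')\longmapsto\tr\bigl(\kappa(\xi)\circ\kappa(\xi')\bigr),
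\]
see \cite[Sections~10.1 and~10.3]{HL10}.
By \eqref{eq:family} we have $\mathrm{ch}_2(\cE)=\mathrm{ch}_2(i_*\Theta)$.
The normal bundle of $\cC$ is $\omega_{\cC/B}\cong\Theta^2$, so the derived dual of $i_*\Theta$ is $i_*\Theta[-1]$.
Duality preserves $\mathrm{ch}_2$ and the shift changes its sign, hence $\mathrm{ch}_2(\cE)=0$.
So the image of $\kappa$ is isotropic for the trace form on $\bigoplus\Ext^1(E_i,E_i)$,
which is nondegenerate by Serre duality. By \eqref{eq:rho},
\[
\rk\kappa\le\rho_1+\dots+\rho_k .
\]

\smallskip
\noindent\textbf{The kernel of $\kappa$.}
The map $B\to|H|$ is unramified, so $T_bB$ injects into $H^0(\cO_C(C))$.
If $\kappa(\xi)=0$, the deformation of $E$ along $\xi$ is trivial.
Hence the deformation of $C$ along $\xi$ has the equation $\det(j+\varepsilon j')=0$
for some $j'\colon V^\vee\otimes\cO_X\to E$.
By Lemma~\ref{lem:E}\ref{it:adj}, near a general point of $C$ the corresponding section of $\cO_C(C)$ is
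\[
\tr\bigl(\adj(j)\,j'\bigr)=\lambda\,(wj')(u).
\]
This is $\lambda$ times the image of $wj'\in V\otimes V$ under the multiplication map,
and that map factors through $\Sym^2V$. So $\dim\ker\kappa\le\binom{n+1}{2}$.

\smallskip
Combining the two bounds with Lemma~\ref{lem:count}, we obtain
\[
\dim W\le\binom{n+1}{2}+\sum\rho_i\le\binom{n+1}{2}+g-n^2=g-\binom n2\le g-\binom{r+1}{2}.
\]
By Theorem~\ref{thm:classical} all these inequalities are equalities.
So $W$ has the expected dimension and $n=r+1$.
If $g\ne4$, Lemma~\ref{lem:count} also shows that $E$ is simple,
and then $\cS^r(H)$ is smooth at $(C,\theta)$ by Lemma~\ref{lem:tangent}.
\end{proof}

\section{On existence of theta characteristics}\label{sec:exist}

We turn to Theorem~\ref{thm:exist}.
We call a polarized K3 surface $(X,H)$ \emph{indecomposable} if there are no free classes $D_1$, $D_2$ with $D_1+D_2\le H$.
This holds when $\Pic(X)=\ZZ\cdot H$.

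On an indecomposable surface $|H|$ has no base points, since otherwise $H$ would be the sum of
$g$ times an elliptic curve and a rational curve by \cite[Proposition~8.1]{SD74}.
If $H=D_1+D_2$ with $D_i$ effective and nonzero, then one summand has $h^0=1$ and the other has $h^0\le g$.
So an indecomposable surface is Brill--Noether general.

We begin with the smallest possible genus.
The uniqueness argument for the bundle below is due to Mukai; see also \cite{BKM24}.

\begin{proposition}\label{prop:square}
Let $(X,H)$ be indecomposable of genus $n^2$, where $n\ge2$.
Then there are a smooth curve $C\in|H|$ and a theta characteristic $\theta$ on $C$ with $h^0(\theta)=n$.
The curve $C$ can be chosen transversal to any given smooth curve in $X$.
\end{proposition}

\begin{proof}
We say that a vector bundle $E$ is a \emph{Mukai bundle} if it is globally generated,
$v(E)=(n,H,n)$, and $H^1(E)=H^2(E)=0$.
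A smooth curve in $|H|$ carries a line bundle $L$ of degree $g-1$ with $h^0(L)\ge n$,
by the existence theorem \cite[Chapter~V]{ACGH}.
The curve is Brill--Noether general by \cite[Theorem~1.5]{Sha26}, so $h^0(L)=h^1(L)=n$.
For the same reason $L$ and its Serre dual are globally generated,
as removing a base point would give $h^0h^1=n(n+1)>g$.
By \cite[Section~1]{Laz86}, the dual of the kernel of $H^0(L)\otimes\cO_X\to L$ is then a Mukai bundle.

Every nonzero map $E\to E'$ of Mukai bundles is an isomorphism.
Indeed, if its image $I$ had rank less than $n$, then $I^\vee\subset E^\vee$ and $(E'/I)^\vee\subset E'^\vee$
would be nonzero saturated subsheaves of trivial bundles, without sections.
By Lemma~\ref{lem:sub} they would give two free classes with sum at most $H$.
So the map has rank $n$, and its determinant is a nonzero constant.
In particular, Mukai bundles are simple. Any two of them are isomorphic, because $\chi(E,E')=2$.

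Let $E$ be the Mukai bundle, put $U=H^0(E)$, and consider
\[
0\longrightarrow F\longrightarrow U\otimes\cO_X\longrightarrow E\longrightarrow0 .
\]
Then $F^\vee$ is also a Mukai bundle, and $H^0(F^\vee)=U^\vee$.
Passing to global sections identifies $\Hom(E,F^\vee)\cong\CC$
with the space of bilinear forms on $U$ that vanish on $F\otimes F$.
So there is a unique such form up to a scalar, and it is nondegenerate.
By uniqueness it is symmetric or skew-symmetric.
If it were symmetric, $F$ would define a map from $X$ to a component of the Grassmannian of maximal isotropic subspaces.
The Pl\"ucker class there is twice a very ample class, so $H$ would be twice a free class, which is excluded.
Thus the form is symplectic, and $F$ defines a morphism $X\to\LG(n,2n)$.

For a Lagrangian subspace $\Lambda\subset U$, the Lagrangian subspaces meeting $\Lambda$ form a Schubert divisor.
This divisor is smooth where the intersection is a line, and the remaining locus has codimension $3$ in $\LG(n,2n)$.
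Take $\Lambda$ general. By Kleiman's transversality theorem \cite{Kle74},
the map $\Lambda\otimes\cO_X\to E$ degenerates along a smooth curve $i\colon C\hookrightarrow X$ in $|H|$,
which is transversal to the given curve, and the map has corank one there.
So its cokernel is $i_*\theta$ for a line bundle $\theta$ with $H^0(\theta)=U/\Lambda$ of dimension $n$.
The symplectic form identifies $E^\vee$ with $F$ and $\Lambda^\vee$ with $U/\Lambda$. Therefore
\[
i_*(\omega_C\otimes\theta^{-1})\cong\coker\bigl(E^\vee\to\Lambda^\vee\otimes\cO_X\bigr)
\cong(U\otimes\cO_X)/(F+\Lambda\otimes\cO_X)\cong i_*\theta,
\]
and $\theta$ is a theta characteristic.
\end{proof}

To raise the genus we use the following surfaces.

\begin{lemma}\label{lem:surface}
For $n,m\ge2$ there is an indecomposable polarized K3 surface $(X_0,H_0)$ of genus $n^2$
containing a smooth rational curve $R$, such that $H_0\cdot R=m$ and $\Pic(X_0)=\ZZ H_0\oplus\ZZ R$.
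\end{lemma}

\begin{proof}
Every even lattice of signature $(1,1)$ is the Picard lattice of a K3 surface \cite[Corollary~2.9]{Mor84}.
So there is $X_0$ whose Picard lattice has a basis $H_0$, $R$ with the required intersection numbers.
The class $M=2H_0+mR$ is orthogonal to $R$ and has positive square.
Acting on the basis by $-1$ and by reflections in $(-2)$-classes, we may assume that $M$ is nef.
Using the reflection in $R$, which fixes $M$, we may also assume that $R$ is effective.

The coefficient $a(D)$ of $H_0$ in a class $D$ is a positive multiple of $M\cdot D$.
So $a(D)\ge0$ for effective $D$, and $a(D)\ge1$ for free $D$.
All components of a divisor in $|R|$ have $a=0$, hence $R$ is the class of a smooth rational curve.
Also, $H_0$ is not greater than or equal to a sum of two free classes.

It remains to check that $H_0$ is ample. It lies in the positive cone, so $h^0(H_0)\ge2$.
An irreducible curve $\Gamma$ with $H_0\cdot\Gamma\le0$ must be a $(-2)$-curve other than $R$, so $a(H_0-\Gamma)\le0$.
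If $H_0\cdot\Gamma<0$, then $\Gamma$ is a fixed component of $|H_0|$.
If $H_0\cdot\Gamma=0$, then $H_0-\Gamma$ lies in the positive cone.
In both cases $h^0(H_0-\Gamma)\ge2$, and the moving part of $H_0-\Gamma$ is a free class with $a\le0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Put $n=r+1$ and $c=\binom n2$.
The moduli space of primitively polarized K3 surfaces of genus $g$ is irreducible,
and the surfaces with $\cS^r(H)\ne\varnothing$ form a constructible subset of it.
A very general surface has $\Pic(X)=\ZZ\cdot H$.
So the case $g<n^2$ follows from \cite{Laz86}, and the case $g=n^2$ from Proposition~\ref{prop:square}.

Let $g>n^2$, put $m=g-n^2+1$, and take $X_0$, $H_0$, $R$ as in Lemma~\ref{lem:surface}.
The class $H=H_0+R$ is primitive and nef, and $H^2=2g-2$.
By Proposition~\ref{prop:square} there is a spin curve $(C_0,\theta_0)$ with $C_0\in|H_0|$ and $h^0(\theta_0)=n$,
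such that $C_0$ meets $R$ transversally at points $p_1,\dots,p_m$.
Let $\Delta$ be the base of the universal deformation of $(X_0,H)$, which is smooth of dimension $19$.
The linear systems $|H|$ form a $\PP^g$-bundle over $\Delta$.
Let $P$ be a small neighborhood of the point $C_0+R$ in this bundle.

Near $p_a$ the universal curve over $P$ has an equation $zz'=t_a$, where $t_a$ is a function on $P$.
Let $\widetilde P\to P$ be the finite flat cover given by $\tau_a^2=t_a$ for $1\le a\le m$,
and let $o\in\widetilde P$ be the point over $C_0+R$.
By the deformation theory of spin curves \cite{Cor89,Jar00}, the sheaf $\theta_0\oplus\cO_R(-1)$ on $C_0\cup R$
extends over $\widetilde P$ to a family $\Theta$ as in Lemma~\ref{lem:skew}.
(If $m=2$, we mark a point on $R$ to make the curve stable.)
Where all $\tau_a$ are nonzero, the fiber is a smooth spin curve.
Where all $\tau_a$ vanish, the sheaf is the direct sum of theta characteristics on the two components.
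Let $W\subset\widetilde P$ be the locus where $h^0=n$. By Lemma~\ref{lem:skew},
\begin{equation}\label{eq:lower}
\dim_oW\ge19+g-c .
\end{equation}

Let $W_0$ be the fiber of $W$ over $X_0$.
On the linear system $|H|$ of $X_0$, the differential $dt_a$ is proportional to the evaluation at $p_a$.
Since $H^1(H_0)=0$, the restriction $H^0(H)\to H^0(\cO_R(m-2))$ is surjective,
so $dt_1,\dots,dt_{m-1}$ are independent.
Hence the equations $t_1=\dots=t_{m-1}=0$ define a smooth germ of dimension $g-m+1=n^2$ in $|H|$.
This germ contains the germ of $R+|H_0|$, which has the same dimension, so the two coincide.
It follows that $W_0\cap\{\tau_1=\dots=\tau_{m-1}=0\}$ is, as a set, the germ of $\cS^r(H_0)$ at $(C_0,\theta_0)$.
By Theorem~\ref{thm:dim} its dimension is $n^2-c$. Therefore
\begin{equation}\label{eq:fiber}
\dim_oW_0\le n^2-c+(m-1)=g-c .
\end{equation}

Next, let $Z=W\cap\{\tau_1=\dots=\tau_m=0\}$.
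The curves over $Z$ have a component of class $R$, so $Z$ lies over the hypersurface in $\Delta$ where $R$ remains algebraic.
Its fiber over $X_0$ has dimension $n^2-c$ at $o$. Hence
\[
\dim_oZ\le18+n^2-c=(19+g-c)-m .
\]
By \eqref{eq:lower} the germ $(W,o)$ has an irreducible component $W'$ of dimension at least $19+g-c$.
No $\tau_a$ vanishes identically on $W'$, since otherwise $Z\cap W'$ would have codimension at most $m-1$ in $W'$.
So the general point of $W'$ is a smooth spin curve with $h^0=n$.
By \eqref{eq:fiber} and semicontinuity, the fibers of $W'\to\Delta$ near $o$ have dimension at most $g-c$.
Thus the image in $\Delta$ of the locus of smooth curves in $W'$ contains an open set.
The constructible set of surfaces with $\cS^r(H)\neq\varnothing$ is therefore dense.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:curves}]
The inequality is necessary because $h^0(\theta)=h^1(\theta)$.
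Conversely, let $(r+1)^2\le g$, and take a very general primitively polarized K3 surface of genus $g$.
By Theorems~\ref{thm:exist} and~\ref{thm:dim}, some smooth curve $C\in|H|$ has a theta characteristic with exactly $r+1$ sections.
The curve $C$ is Brill--Noether general by \cite{Laz86}, and the remaining assertions follow from Theorem~\ref{thm:gauss}.
\end{proof}

\end{document}
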